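\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MM}{\mathcal{M}^{\#}}

\begin{document}

\title{Construction of Vectorial Bent-Negabent Functions with Maximum Output Dimension and Maximum Algebraic Degree in Every Component}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Su, Pott and Tang proved that bent-negabent functions in $2m$ variables
exist in every algebraic degree from $2$ to $m$. We extend their theorem
to vectorial functions, for the whole range of parameters. There is a
function from $\F_2^{2m}$ to $\F_2^k$ all of whose components are
bent-negabent of degree $d$ if and only if $k\le m-1$, $2\le d\le m$ and
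$(m,k,d)\ne(3,2,3)$. In particular, for every $m\ge4$ the maximum output
dimension $m-1$ is attained with all components of the maximum degree
$m$. At least $2^{m-2}-1$ components of our function lie outside the
completed Maiorana-McFarland class. We also show that all components can
lie outside this class, with degree $m$ when $k\le\frac{m-3}{2}$, and with
degree $m-1$ when $m\ge15$ and $k\le m-\lceil\log_2m\rceil-5$.
\end{abstract}

\section{Introduction}

A Boolean function intended for use in a cipher has to meet several
criteria at once, among them high nonlinearity and high algebraic
degree. For a function with several output bits, these criteria concern
all {\it components}, that is, all nontrivial linear combinations of the
output bits. The best nonlinearity in $n=2m$ variables belongs to the
{\it bent functions} of Rothaus \cite{Rothaus76}, whose Walsh-Hadamard
spectrum is flat. Their degree cannot exceed $m$ when $m\ge2$.

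Riera and Parker \cite{Riera06}, starting from questions about quantum
stabilizer states, studied flatness under other unitary transforms. One
of these is the nega-Hadamard transform, which leads to {\it negabent}
functions. A function with both properties is {\it bent-negabent}. The
earlier results closest to ours are the following.
\begin{enumerate}
\item Parker and Pott \cite{Parker07} characterized the quadratic
bent-negabent functions and asked how large the degree can be. Schmidt,
Parker and Pott \cite{Schmidt08} reached degree $\frac n4$, and
St\u{a}nic\u{a} \textit{et al.} \cite{Stanica12} reached $\frac n4+1$ by
means of complete mappings, in each case for infinitely many $n$.

\item Su, Pott and Tang \cite{Su13} settled the question. For every
$m\ge2$ they obtained bent-negabent functions of each degree from $2$ to
$m$. Sarkar \cite{Sarkar14} gave examples of degree $m$ in trace form.
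These functions lie in the completed Maiorana-McFarland class $\MM$.
Bent-negabent functions outside $\MM$ were found by Zhang, Wei and
Pasalic \cite{Zhang15}.

\item Pasalic, Kudin, Polujan and Pott \cite{Pasalic23} considered
functions $\F_2^{2m}\to\F_2^k$ all of whose components are bent-negabent.
They proved that $k\le m-1$. They attained this bound with coordinates
equivalent to
\begin{equation}\label{eq:known}
\Tr(a_ixy)\oplus\rho_i(y),\qquad x,y\in\F_{2^m},
\end{equation}
where $1,a_1,\ldots,a_k$ are linearly independent and the $\rho_i$ are
arbitrary; see also \cite[Proposition 2.1]{Anbar24}. There is only one
monomial of degree $m$ in the $m$ coordinates of $y$. Hence at least
$2^{k-1}-1$ components of (\ref{eq:known}) have degree less than $m$. This
suggests a question.

{\it Problem 1:} For which $k$ does the theorem of \cite{Su13} hold for all
components simultaneously? In particular, can all components have degree
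$m$ when $k=m-1$?

\item Every component of (\ref{eq:known}) lies in $\MM$. From spaces of
nonlinear complete mappings, the authors of \cite{Pasalic23} also obtained
functions of non-maximal output dimension with a certain number of
components outside $\MM$. A vectorial bent function with no component in
$\MM$ is called {\it strongly outside} $\MM$ \cite{Pasalic21}; see
\cite{Survey26} for a survey of bent functions outside $\MM$.

{\it Problem 2:} How large can $k$ be for a bent-negabent function
strongly outside $\MM$?
\end{enumerate}

We solve Problem 1 completely, and Problem 2 up to an additive logarithmic
term. Section III recalls the reduction to vectorial bent functions, and
the new results are arranged as follows.
\begin{itemize}
\item In Section IV, we prove that every bent-negabent function
$\F_2^6\to\F_2^2$ has a quadratic component.

\item In Section V, we prove that this is the only exception. All
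components can have degree $d$ if and only if $k\le m-1$, $2\le d\le m$ and
$(m,k,d)\ne(3,2,3)$ (Theorem \ref{thm:main}). The case $k=1$ is the theorem
of \cite{Su13}, and the case $d<m$ follows from (\ref{eq:known}). The main
work is an explicit construction for $k=m-1$, $d=m$ and every $m\ge4$.

\item In Section VI, we construct bent-negabent functions strongly outside
$\MM$. One family has $k=\lfloor\frac{m-3}{2}\rfloor$ and all components of
degree $m$. The other has $k=m-\lceil\log_2m\rceil-5$ and all components of
degree $m-1$.
\end{itemize}

\section{Preliminaries}

Throughout, $n=2m$ with $m\ge2$, and $k\ge1$. We write $\oplus$ for sums of
binary vectors and of Boolean functions, and $+$ for sums in a field.
Linearity always refers to $\F_2$. The set of Boolean functions on
$\F_2^n$ is $\mathcal B_n$. The degree $\deg(f)$ of $f\in\mathcal B_n$ is
the degree of its algebraic normal form. The degree of a vector-valued map
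is the largest degree of its coordinates.

For $f\in\mathcal B_n$ and $u\in\F_2^n$, put
$$W_f(u)=2^{-m}\sum_{x\in\F_2^n}(-1)^{f(x)\oplus u\cdot x},\qquad
N_f(u)=2^{-m}\sum_{x\in\F_2^n}(-1)^{f(x)\oplus u\cdot x}
(\sqrt{-1})^{{\rm wt}(x)},$$
where ${\rm wt}(x)$ is the Hamming weight. We call $f$ {\it bent} if $|W_f|$
is identically $1$, and {\it negabent} if $|N_f|$ is identically $1$.
Bentness is equivalent to the balancedness of all derivatives
$D_uf(x)=f(x)\oplus f(x\oplus u)$ with $u\ne0$. If $\deg(q)\le2$, the
{\it polar form} $B_q(u,v)=D_uD_vq$ is an alternating bilinear form. The
function $q$ is bent if and only if $B_q$ is nondegenerate, and it is
balanced if and only if it is nonconstant on the radical of $B_q$.

An {\it $(n,k)$-function} is a map $F=(f_1,\ldots,f_k):\F_2^n\to\F_2^k$. Its
components are the functions $\bigoplus_{i\in I}f_i$ with
$\emptyset\ne I\subseteq\{1,\ldots,k\}$. It is called bent, or
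bent-negabent, if all its components are.

Two Boolean functions are {\it equivalent} if one arises from the other by
an invertible affine substitution and the addition of an affine function.
Equivalence preserves bentness and the degree of a bent function. The
class $\MM$ consists of the functions equivalent to a Maiorana-McFarland
bent function $x\cdot\pi(y)\oplus g(y)$, where $\pi$ permutes $\F_2^m$. We
freely identify $\F_2^m$ with $\F_{2^m}$. With dual bases for the two
variables, $x\cdot y$ becomes $\Tr(xy)$.

We shall use four known results.

\begin{Fact}(\cite{Parker07}; also \cite[Theorem 1]{Su13})\label{fact:PP}
Let $\sigma_2(x)=\bigoplus_{i<j}x_ix_j$. A function $f\in\mathcal B_n$ is
negabent exactly when $f\oplus\sigma_2$ is bent. The function $\sigma_2$
itself is bent.
\end{Fact}

\begin{Fact}(\cite{Rothaus76})\label{fact:R}
A bent function in $2m\ge4$ variables has degree between $2$ and $m$. Every
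cubic bent function in six variables is equivalent to a function with cubic
part
$$x_1x_2x_3,\qquad x_1x_2x_3\oplus x_2x_4x_5,\qquad\mbox{or}\qquad
x_1x_2x_3\oplus x_2x_4x_5\oplus x_3x_4x_6.$$
\end{Fact}

\begin{Fact}(\cite{Nyberg91})\label{fact:N}
A bent $(2m,k)$-function has $k\le m$.
\end{Fact}

\begin{Fact}(\cite[p.~102]{Dillon74})\label{fact:D}
Call a subspace $U$ an {\it $\mathcal M$-subspace} of $f$ if $D_uD_vf=0$ for
all $u,v\in U$. A bent function in $2m$ variables lies in $\MM$ if and only
if it has an $\mathcal M$-subspace of dimension $m$.
\end{Fact}

The remaining notation is as follows.
\begin{enumerate}
\item $e_j$ : the $j$-th standard basis vector;
\item $\langle v_1,\ldots,v_r\rangle$ : the linear span of $v_1,\ldots,v_r$;
\item $\delta_a(x)$ : the Boolean function equal to $1$ exactly at $x=a$;
\item $\Tr$ : the absolute trace of the field in which its argument varies.
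\end{enumerate}

\section{Connections between vectorial bent-negabent functions and vectorial bent functions}

This section collects known tools, with proofs for completeness. The first
is the change of variables used in \cite{Stanica12,Su13} for $k=1$ and in
\cite{Pasalic23} for general $k$.

\begin{Lemma}\label{lem:transfer}
\begin{enumerate}
\item[(1)] If $(f_1,\ldots,f_k)$ is bent-negabent, then
$(\sigma_2,f_1,\ldots,f_k)$ is bent. Hence $k\le m-1$.
\item[(2)] If $(Q,f_1,\ldots,f_k)$ is bent and $Q$ is quadratic, then there
is a linear bijection $L$ such that $(f_1\circ L,\ldots,f_k\circ L)$ is
bent-negabent.
\end{enumerate}
\end{Lemma}

{\bf Proof}: Part (1) follows from Facts \ref{fact:PP} and \ref{fact:N}. For
(2), recall that all nondegenerate alternating forms in dimension $n$ are
congruent. Choose $L$ such that $Q\circ L$ and $\sigma_2$ have the same polar
form, so that they differ by an affine function. If $f$ is a component of
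$(f_1,\ldots,f_k)$, then $f\circ L$ and $(f\oplus Q)\circ L$ are bent. Thus
$(f\circ L)\oplus\sigma_2$ is bent, and Fact \ref{fact:PP} applies.
\hfill$\Box$

\vspace{1mm}

The substitution $L$ changes neither degrees nor membership of $\MM$. Our
task is therefore to construct vectorial bent functions with one quadratic
component, and to control all the other components.

The functions in the next lemma form Carlet's class $\mathcal D_0$
\cite{Carlet93}. The second assertion is due to Kudin and Pasalic
\cite{Kudin22}.

\begin{Lemma}\label{lem:D0}
Let $\pi$ permute $\F_{2^m}$. Then $f(x,y)=\Tr(x\pi(y))\oplus\delta_0(x)$ is
bent. If $m\ge4$ and $\deg(\pi)\ge3$, then $f\notin\MM$.
\end{Lemma}

{\bf Proof}: With the trace inner product,
$W_f(u,v)=(-1)^{\Tr(v\pi^{-1}(u))}$ for $v\ne0$, and $W_f(u,0)=1-2=-1$. So
$f$ is bent.

Let $m\ge4$, and let $U$ be an $\mathcal M$-subspace of dimension $m$.
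Suppose that $(\alpha,\beta),(\alpha',\beta')\in U$ with $\alpha,\alpha'$
linearly independent. For fixed $y$, the corresponding second derivative is
an affine function of $x$ plus the indicator of
$\langle\alpha,\alpha'\rangle$. This indicator has degree $m-2\ge2$, a
contradiction. Hence $U$ contains $\{0\}\times U_0$ for some hyperplane
$U_0$. It follows that $D_\beta D_{\beta'}\pi=0$ for all
$\beta,\beta'\in U_0$. Thus $\pi$ is affine on both cosets of $U_0$, and
$\deg(\pi)\le2$. \hfill$\Box$

\vspace{1mm}

The last tool is a case of Carlet's extension of the Maiorana-McFarland
construction \cite{Carlet04}, together with a standard dimension count.

\begin{Lemma}\label{lem:GMM}
Let $g_y\in\mathcal B_{2r}$ be bent for each $y\in\F_2^s$. Then
$$f(x,y,z)=x\cdot y\oplus g_y(z),\qquad x,y\in\F_2^s,\ z\in\F_2^{2r},$$
is bent. If some $g_y$ lies outside $\MM$, then so does $f$.
\end{Lemma}

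{\bf Proof}: Summing over $x$ first gives
$W_f(u,v,w)=(-1)^{u\cdot v}W_{g_u}(w)$, so $f$ is bent.

Let $U$ be an $\mathcal M$-subspace of $f$ of dimension $s+r$. Let $j$ be the
rank of the projection of $U$ to the $y$-coordinates, and let $U_1$ be its
kernel. Let $U_2$ consist of the vectors $(\alpha,0,0)$ in $U$. The second
derivative along $(\alpha,0,0)\in U_2$ and $(\alpha',\beta',\gamma')\in U$ is
$\alpha\cdot\beta'$, so $\dim U_2\le s-j$. Therefore the projection $Z$ of
$U_1$ to the $z$-coordinates has dimension at least $(s+r-j)-(s-j)=r$. The
second derivative along $(\alpha,0,\gamma),(\alpha',0,\gamma')\in U_1$ is
$D_\gamma D_{\gamma'}g_y(z)$. Hence $Z$ is an $\mathcal M$-subspace of every
$g_y$, and every $g_y$ lies in $\MM$. \hfill$\Box$

\section{Bent-negabent functions in six variables}

In this section we establish the exceptional case of the main theorem. For
$f\in\mathcal B_6$ of degree at most $3$, let $T_f(u,v,w)=D_uD_vD_wf$. This
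alternating trilinear form depends only on the cubic part of $f$.

\begin{Lemma}\label{lem:six1}
Let $f\in\mathcal B_6$ be cubic and $Q\in\mathcal B_6$ be quadratic. If $f$,
$Q$ and $f\oplus Q$ are bent, then $f=\ell_1\ell_2\ell_3\oplus q$ with
linearly independent linear functions $\ell_i$ and $\deg(q)\le2$.
\end{Lemma}

{\bf Proof}: The polar form of $D_uf$ is $T_f(u,\cdot,\cdot)$. Let $R_u$ be
its radical. We first show that
\begin{equation}\label{eq:rad}
R_u=\langle u,v\rangle\ \mbox{ and }\ \dim R_u=2\quad\Longrightarrow\quad
B_Q(u,v)=0.
\end{equation}
Indeed, $D_uf$ is balanced, so it is nonconstant on $R_u$. It is invariant
under translation by $u$, and hence $D_vD_uf(0)=1$. The same argument
applies to $f\oplus Q$. Adding the two equalities gives (\ref{eq:rad}).

It now suffices to exclude the last two cubic parts in Fact \ref{fact:R}.

Let the cubic part be $x_2(x_1x_3\oplus x_4x_5)$, and let $u_2=1$. On the
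hyperplane $x_2=0$, the form $T_f(u,\cdot,\cdot)$ is the polar form of
$x_1x_3\oplus x_4x_5$ and has rank $4$. Thus $R_u=\langle u,e_6\rangle$, and
$B_Q(u,e_6)=0$. The vectors with $u_2=1$ span $\F_2^6$. So $B_Q$ is
degenerate, a contradiction.

In the remaining case, use the coordinates $\xi=(x_6,x_5,x_1)$ and
$\eta=(x_2,x_3,x_4)$. In terms of the cross product on $\F_2^3$,
$$T_f\big((\xi,\eta),(\xi',\eta'),(\xi'',\eta'')\big)=
\xi\cdot(\eta'\times\eta'')\oplus\xi'\cdot(\eta\times\eta'')\oplus
\xi''\cdot(\eta\times\eta').$$
Let $u=(\xi,\eta)$ with $\eta\ne0$. Then $(\xi',\eta')\in R_u$ if and only if
$\eta\times\eta'=0$ and $\xi\times\eta'=\xi'\times\eta$. This gives
$R_u=\langle u,(\eta,0)\rangle$. By (\ref{eq:rad}),
$B_Q((\xi,\eta),(\eta,0))=0$ for all $\xi,\eta$. Consequently $B_Q$ vanishes on
$\F_2^3\times\{0\}$, and the form
$(\eta',\eta)\mapsto B_Q((0,\eta'),(\eta,0))$ is alternating. An alternating
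form on $\F_2^3$ has a nonzero vector $\eta_0$ in its radical. Then
$(\eta_0,0)$ lies in the radical of $B_Q$, again a contradiction.
\hfill$\Box$

\begin{Lemma}\label{lem:six2}
Let $f=\ell_1\ell_2\ell_3\oplus q\in\mathcal B_6$ be bent, where the $\ell_i$
are linearly independent linear functions and $\deg(q)\le2$. Then
$B_q(u,v)=0$ for all $u,v$ in the common kernel of $\ell_1,\ell_2,\ell_3$.
\end{Lemma}

{\bf Proof}: Otherwise we can choose coordinates with $\ell_i=x_i$ and
$B_q(e_5,e_6)=1$. Then $q=(x_5\oplus\ell)(x_6\oplus\ell')\oplus q'$, where
$\ell,\ell',q'$ depend only on $x_1,\ldots,x_4$, the first two are affine, and
$\deg(q')\le2$. So $f$ is equivalent to the direct sum of $x_5x_6$ and
$x_1x_2x_3\oplus q'$. The latter is then a cubic bent function in four
variables, contrary to Fact \ref{fact:R}. \hfill$\Box$

\begin{Theorem}\label{thm:six}
Every bent-negabent $(6,2)$-function has a quadratic component.
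\end{Theorem}

{\bf Proof}: Suppose that $(Q,f_1,f_2)$ is bent, $Q$ is quadratic, and $f_1$,
$f_2$, $f_1\oplus f_2$ are cubic. Lemma \ref{lem:six1} applies to all three.
Let $\Lambda_i$ be the span of the three linear functions belonging to $f_i$.
The product of any basis of $\Lambda_i$ has the same cubic part as $f_i$, so
$\Lambda_1\ne\Lambda_2$.

If $\dim(\Lambda_1\cap\Lambda_2)\le1$, then in suitable coordinates the cubic
part of $f_1\oplus f_2$ is $x_1x_2x_3\oplus x_4x_5x_6$ or
$x_1x_2x_3\oplus x_2x_4x_5$. The space
$\{u\mid T_{f_1\oplus f_2}(u,\cdot,\cdot)=0\}$ then has dimension at most $1$,
whereas Lemma \ref{lem:six1} gives dimension $3$. Hence
$\dim(\Lambda_1\cap\Lambda_2)=2$, and we may assume that
$$f_1=x_1x_2x_3\oplus q_1,\qquad f_2=x_1x_2x_4\oplus q_2,\qquad
\deg(q_i)\le2.$$
Apply Lemma \ref{lem:six2} to $f_1$, $f_1\oplus Q$, $f_2$, $f_2\oplus Q$ and
$f_1\oplus f_2$. We find that
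\begin{itemize}
\item $B_{q_1}$ and $B_Q$ vanish on $\langle e_4,e_5,e_6\rangle$;
\item $B_{q_2}$ and $B_Q$ vanish on $\langle e_3,e_5,e_6\rangle$;
\item $B_{q_1}\oplus B_{q_2}$ vanishes on $\langle e_3\oplus e_4,e_5,e_6\rangle$.
\end{itemize}
Choose a nonzero $u\in\langle e_5,e_6\rangle$ with $B_{q_1}(u,e_3)=0$. The
three properties imply $B_{q_2}(u,e_4)=0$. Thus the linear functions
$B_Q(u,\cdot)$, $B_{q_1}(u,\cdot)$ and $B_{q_2}(u,\cdot)$ all lie in
$\langle x_1,x_2\rangle$, and so they are linearly dependent. Since the cubic
terms do not involve $x_5$ or $x_6$, some component of $(Q,f_1,f_2)$ has a
constant derivative along $u$. This contradicts bentness, and Lemma
\ref{lem:transfer}(1) finishes the proof. \hfill$\Box$

\section{Construction of vectorial bent-negabent functions with maximum algebraic degree}

In this section $m\ge4$, except in Theorem \ref{thm:main}. In
(\ref{eq:known}) the high degree comes from the terms $\rho_i(y)$. We shall
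obtain it from the permutations instead, in three steps.
\begin{enumerate}
\item We describe vector spaces of permutations by spread sets, and give a
sum that detects degree $m-1$.
\item We evaluate this sum for one spread set in each dimension.
\item We pass to bent functions and treat the two components that the sum
misses when $m$ is even.
\end{enumerate}

\subsection{Spread sets and a criterion for the degree}

A {\it spread set} on $\F_{2^m}$ is a set $\mathcal S$ of $2^m$ linear maps
$\F_{2^m}\to\F_{2^m}$, including the zero map, such that the sum of any two
distinct members is bijective. This is a classical description of a
translation plane; for its use in constructing bent functions see, for
example, \cite{Kantor12}. If $\mathcal S$ is a spread set and
$A_0\in\mathcal S$, then $\{A+A_0\mid A\in\mathcal S\}$ is a spread set. So is
$$\mathcal S^{-1}=\{0\}\cup\{A^{-1}\mid 0\ne A\in\mathcal S\},$$
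because $A^{-1}+B^{-1}=A^{-1}(A+B)B^{-1}$.

For $a\ne0$, the map $M\mapsto M(a)$ is a bijection from $\mathcal S$ to
$\F_{2^m}$. We may therefore define maps $\pi_a$ of $\F_{2^m}$ by
$$\pi_a(M(1))=M(a),\qquad M\in\mathcal S.$$
They satisfy
\begin{equation}\label{eq:pi}
\pi_{a+a'}=\pi_a+\pi_{a'},\qquad\pi_1(y)=y,\qquad
\pi_a\mbox{ is a permutation for }a\ne0.
\end{equation}

\begin{Lemma}\label{lem:theta}
Put $\Theta_j(a)=\sum_{M\in\mathcal S}M(a)M(1)^{2^j}$. If $\Theta_j(a)\ne0$ for
some $j$, then $\deg(\pi_a)=m-1$.
\end{Lemma}

{\bf Proof}: A map on $\F_2^m$ has degree less than $m$ if and only if its
values sum to zero. In particular, $\deg(\pi_a)\le m-1$. If
$\deg(\pi_a)\le m-2$, then $y\mapsto\pi_a(y)y^{2^j}$ has degree at most $m-1$.
The sum of its values is $\Theta_j(a)$, which is then zero. \hfill$\Box$

\subsection{The existence of the mappings $\pi_a$}

For even $m$, we translate and then invert the spread set of an Andr\'e plane
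\cite{Andre54}.

\begin{Lemma}\label{lem:even}
For even $m\ge4$, there is a spread set on $\F_{2^m}$ with
$\Theta_2(a)=a^4+a$ for all $a$.
\end{Lemma}

{\bf Proof}: Write $m=2r$ and $\nu_i=(4^i-1)/3$, so that $\nu_{i+1}=4\nu_i+1$.
Fix $\omega\in\F_4\setminus\F_2$ and let
$$\Omega=\{b\in\F_{2^m}\mid b^{\nu_r}=\omega\}.$$
This is a coset of the group of nonzero cubes, which has odd order $\nu_r$.
Define $A_b(z)=bz^4$ for $b\in\Omega$, and $A_b(z)=bz$ for $b\notin\Omega$. If
$bz^4=b'z$ with $b\in\Omega$ and $z\ne0$, then $b'=bz^3\in\Omega$. It follows
that the maps $A_b$ form a spread set. Hence so does
$$\mathcal S=\{0\}\cup\{M_b\mid b\ne1\},\qquad M_b=(A_b+A_1)^{-1}.$$
For $b\notin\Omega$, $b\ne1$, we have $M_b(a)=a/(b+1)$. For $b\in\Omega$ we have
\begin{equation}\label{eq:Mb}
M_b(a)=\omega\sum_{i=0}^{r-1}b^{\nu_i}a^{4^i}.
\end{equation}
Indeed, if $z$ is the right side, then $z+bz^4$ telescopes to
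$\omega(1+b^{\nu_r})a=a$.

The maps $M_b$ with $b\notin\Omega$ contribute $\kappa a$ to $\Theta_2(a)$, for
some constant $\kappa$. By (\ref{eq:Mb}), the others contribute
$$\omega^2\sum_{i,l=0}^{r-1}a^{4^i}\sum_{b\in\Omega}b^{\nu_i+4\nu_l}.$$
The inner sum vanishes unless $\nu_r$ divides $\nu_i+4\nu_l$. Since
$\nu_i+4\nu_l\le5\nu_{r-1}<2\nu_r$, the exponent must then be $0$ or $\nu_r$.
The value $0$ occurs only for $i=l=0$, and the inner sum is then $1$. If
$l\le r-2$, then $\nu_i+4\nu_l<2\nu_{r-1}<\nu_r$. So the value $\nu_r$ occurs
only for $(i,l)=(1,r-1)$, and the inner sum is then $\omega$. Therefore
$$\Theta_2(a)=a^4+(\kappa+\omega^2)a.$$
Finally, $\Theta_2(1)=\sum_{y\in\F_{2^m}}y^5=0$, because $2^m-1$ does not divide
$5$. Thus $\kappa+\omega^2=1$. \hfill$\Box$

\vspace{1mm}

For odd $m$, we start from Knuth's binary presemifield \cite{Knuth65}, with
multiplication $x*y=xy+(x\Tr(y)+y\Tr(x))^2$. The maps $K_y$ below are the
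adjoints of $x\mapsto x*y$ with respect to the trace form.

\begin{Lemma}\label{lem:odd}
For odd $m\ge5$, there is a spread set on $\F_{2^m}$ with
$\Theta_3(a)=(a^4+a)^2$ for all $a$.
\end{Lemma}

{\bf Proof}: Let $h_i=(i+\epsilon)\bmod2$ for $0\le i\le m-1$, where
$\epsilon\in\{0,1\}$ is chosen so that $\sum_ih_i$ is even. This is possible
because $m$ is odd. Consecutive $h_i$ differ, while $h_{m-1}=h_0$. Hence
$H(v)=\sum_{i=0}^{m-1}h_iv^{2^i}$ satisfies
\begin{equation}\label{eq:H}
H(v)^2+H(v)=v+\Tr(v),\qquad\Tr(H(v))=0.
\end{equation}
Define
\begin{align}
K_y(z)&=yz+\Tr(y)\sqrt z+\Tr(y^2z),\nonumber\\
\phi_a(t)&=\begin{cases}
a+\Tr(at),&\mbox{if }\Tr(t)=0,\\
H(a^2t)+\Tr(a^2t)(H(t)+1),&\mbox{if }\Tr(t)=1,
\end{cases}\label{eq:phi}
\end{align}
and $M_t(a)=\phi_a(t)/t$ for $t\ne0$.

Fix $t\ne0$, and put $w=\phi_a(t)$ and $z=w/t$. If $\Tr(t)=0$, then
$\Tr(t^2z)=\Tr(at)$, and so $K_t(z)=a$. If $\Tr(t)=1$, let $\beta=\Tr(a^2t)$. By
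(\ref{eq:H}) and $\Tr(1)=1$,
$$\Tr(w)=\beta,\qquad w^2+w=a^2t+\beta+\beta(t+1)=(a^2+\beta)t.$$
Consequently
$$K_{\sqrt t}(z)^2=tz^2+z+\Tr(tz)=\frac{w^2+w}{t}+\beta=a^2.$$
Taking square roots preserves the trace. So every $K_y$ with $y\ne0$ is
bijective, and the inverses of these maps are exactly the $M_t$. Since
$K_y+K_{y'}=K_{y+y'}$, the $K_y$ form a spread set. Thus
$\mathcal S=\{0\}\cup\{M_t\mid t\ne0\}$ is a spread set.

Both cases of (\ref{eq:phi}) give $\phi_1(t)=1$. Hence $M_t(1)=1/t$ and
$$\Theta_3(a)=\sum_{t\ne0}\phi_a(t)t^{-9}.$$
In any polynomial expression for $\phi_a(t)$, this is the sum of the
coefficients of the powers $t^e$ with $e\equiv9\pmod{2^m-1}$. We use the
expression
\begin{align*}
\phi_a(t)={}&a+a\Tr(t)+\Tr(at)\\
&+\Tr(t)\Tr(at)+\Tr(t)H(a^2t)+\Tr(t)\Tr(a^2t)\\
&+\Tr(t)\Tr(a^2t)H(t).
\end{align*}
The first line contributes nothing. In the second line the exponents are
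$2^i+2^j$ with $0\le i,j\le m-1$, and we need $\{i,j\}=\{0,3\}$. Its
contribution is
\begin{equation}\label{eq:c2}
(a+a^8)+(h_0a^2+h_3a^{16})+(a^2+a^{16})=a^8+a^2+a+\epsilon(a^2+a^{16}).
\end{equation}
The third line equals $\sum_{i,j,l}a^{2^{j+1}}h_l\,t^{2^i+2^j+2^l}$. Three
distinct indices give an exponent below $2^m-1$ of binary weight $3$, which
does not contribute. So the indices form a multiset $\{p,p,p'\}$ with
$\{(p+1)\bmod m,\,p'\}=\{0,3\}$. That is, $(p,p')=(m-1,3)$ or $(2,0)$. In both
cases $p\ne p'$, and the three orderings contribute
$$a^{2^{p+1}}(h_p+h_{p'})+a^{2^{p'+1}}h_p.$$
This is $a+\epsilon a^{16}$ in the first case and $\epsilon a^2$ in the second.
Adding both to (\ref{eq:c2}) gives $\Theta_3(a)=a^8+a^2$. \hfill$\Box$

\vspace{1mm}

Lemmas \ref{lem:theta}, \ref{lem:even} and \ref{lem:odd} together give the
mappings we need.

\begin{Corollary}\label{cor:pi}
For every $m\ge4$, there are maps $\pi_a$ of $\F_{2^m}$, $a\in\F_{2^m}$, which
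satisfy (\ref{eq:pi}) and have $\deg(\pi_a)=m-1$ whenever $a^4\ne a$.
\end{Corollary}

\subsection{Construction for all output dimensions and all degrees}

Let $\lambda:\F_{2^m}\to\F_2$ be a nonzero linear function with $\lambda(1)=0$.
If $m$ is even, we also require $\lambda(\omega)=1$, where
$\omega\in\F_4\setminus\F_2$. Then $\lambda(\omega^2)=1$ as well.

\begin{Theorem}\label{thm:max}
Let $m\ge4$, let $\pi_a$ be as in Corollary \ref{cor:pi}, and put
\begin{equation}\label{eq:fa}
f_a(x,y)=\Tr(x\pi_a(y))\oplus\lambda(a)\delta_0(x),\qquad x,y\in\F_{2^m}.
\end{equation}
For any basis $1,a_1,\ldots,a_{m-1}$ of $\F_{2^m}$, there is a linear bijection
$L$ such that
$$F=(f_{a_1}\circ L,\ldots,f_{a_{m-1}}\circ L)$$
is a bent-negabent $(2m,m-1)$-function. All $2^{m-1}-1$ components of $F$ have
degree $m$, and at least $2^{m-2}-1$ of them lie outside $\MM$.
\end{Theorem}

{\bf Proof}: By (\ref{eq:pi}), $f_{a+a'}=f_a\oplus f_{a'}$, and $f_1=\Tr(xy)$ is
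quadratic. For $a\ne0$, the function $f_a$ is a Maiorana-McFarland bent
function if $\lambda(a)=0$, and it is bent by Lemma \ref{lem:D0} if
$\lambda(a)=1$. Lemma \ref{lem:transfer}(2) now provides $L$.

The components of $F$ are the functions $f_a\circ L$ with
$0\ne a\in\langle a_1,\ldots,a_{m-1}\rangle$. Such an $a$ is not in $\F_2$. Each
monomial of $\Tr(x\pi_a(y))$ contains exactly one coordinate of $x$, while the
only monomial of degree $m$ in $\delta_0(x)$ is $x_1\cdots x_m$. So no terms of
degree $m$ cancel in (\ref{eq:fa}). If $a^4\ne a$, the first summand has degree
$\deg(\pi_a)+1=m$. If $a^4=a$, then $m$ is even and $a\in\{\omega,\omega^2\}$, so
the second summand has degree $m$.

Exactly $2^{m-2}$ elements of $\langle a_1,\ldots,a_{m-1}\rangle$ satisfy
$\lambda(a)=1$. At most one of them satisfies $a^4=a$, because
$\omega+\omega^2=1$. For all the others, $\deg(\pi_a)=m-1\ge3$, and
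$f_a\notin\MM$ by Lemma \ref{lem:D0}. \hfill$\Box$

\vspace{1mm}

We can now answer Problem 1.

\begin{Theorem}\label{thm:main}
Let $m\ge2$ and $k\ge1$. There is a bent-negabent $(2m,k)$-function all of whose
components have algebraic degree $d$ if and only if
$$k\le m-1,\qquad2\le d\le m,\qquad\mbox{and}\qquad(m,k,d)\ne(3,2,3).$$
\end{Theorem}

{\bf Proof}: The conditions are necessary by Lemma \ref{lem:transfer}(1), Fact
\ref{fact:R} and Theorem \ref{thm:six}. Assume that they hold.

If $d\le m-1$ or $k=1$, then $k\le\binom md$. In (\ref{eq:known}), take
$\rho_1,\ldots,\rho_k$ to be distinct monomials of degree $d$ in the coordinates
of $y$. Together with $Q=\Tr(xy)$, these functions form a bent
$(2m,k+1)$-function, and every component other than $Q$ has degree $d$. Lemma
\ref{lem:transfer}(2) applies.

Otherwise $d=m$ and $k\ge2$, which forces $m\ge4$. Take $k$ coordinates of the
function in Theorem \ref{thm:max}. \hfill$\Box$

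\subsection{Examples in $8$ and $10$ variables}

\begin{Example}
Let $m=4$, $\gamma^4=\gamma+1$ and $\omega=\gamma^2+\gamma$. For $b\in\Omega$,
equality (\ref{eq:Mb}) reads $M_b(a)=\omega(a+ba^4)$. Hence
$$\pi_a(y)=\begin{cases}
ay+(a^4+a)(y+\omega),&\mbox{if }(y+\omega)^5=1,\\
ay,&\mbox{otherwise.}
\end{cases}$$
With $z=y+\omega$, this is $\pi_a(y)=ay+(a^4+a)(z+z^6+z^{11})$. The exponent
$11$ has binary weight $3$, as Corollary \ref{cor:pi} requires. Let
$\lambda(a)$ be the coefficient of $\gamma$ in the basis
$1,\gamma,\gamma^2,\gamma^3$. After the substitution $L$, the function
$(f_\gamma,f_{\gamma^2},f_{\gamma^3})$ is a bent-negabent $(8,3)$-function with
seven components of degree $4$. Those with $a=\gamma$, $\gamma+\gamma^3$ and
$\gamma+\gamma^2+\gamma^3$ lie outside $\MM$.
\end{Example}

\begin{Example}
Let $m=5$. Then $\epsilon=0$, $H(v)=v^2+v^8$ and $\pi_a(y)=y\,\phi_a(y^{30})$,
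with $\phi_a$ as in (\ref{eq:phi}). Theorem \ref{thm:max} gives a bent-negabent
$(10,4)$-function with fifteen components of degree $5$. The eight components
with $\lambda(a)=1$ lie outside $\MM$.
\end{Example}

\section{Construction of vectorial bent-negabent functions strongly outside $\MM$}

We turn to Problem 2. In both constructions below, each component takes the
form in Lemma \ref{lem:GMM} after a linear substitution that depends on the
component.

\subsection{Components of maximum degree}

\begin{Theorem}\label{thm:out1}
If $m\ge2k+3$, then there is a bent-negabent $(2m,k)$-function all of whose
components have degree $m$ and lie outside $\MM$.
\end{Theorem}

{\bf Proof}: For $k=1$, take a suitable component in Theorem \ref{thm:max}. Let
$k\ge2$ and $l=k+2$, and let $\pi_a$ be the maps of Corollary \ref{cor:pi} on
$\F_{2^l}$. The solutions of $a^4=a$ form a subspace of dimension at most $2$.
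Choose linearly independent $a_1,\ldots,a_k\in\F_{2^l}$ whose span meets this
subspace only in $0$. Since $m-l\ge k+1$, we can also choose linearly
independent $1,t_1,\ldots,t_k\in\F_{2^{m-l}}$. For $X,Y\in\F_{2^{m-l}}$ and
$x,y\in\F_{2^l}$, put
\begin{align*}
Q&=\Tr(XY)\oplus\Tr(xy),\\
f_i&=\Tr(t_iXY)\oplus\delta_0(Y)\Tr(a_ixy)\oplus
(1\oplus\delta_0(Y))\Tr(x\pi_{a_i}(y))\oplus\delta_{t_i}(Y)\delta_0(x).
\end{align*}
The function $Q$ is quadratic and bent. Consider
$f=\epsilon Q\oplus\bigoplus_{i\in I}f_i$ with $\epsilon\in\F_2$ and
$I\ne\emptyset$. Let $t=\epsilon+\sum_{i\in I}t_i$ and
$a=\epsilon+\sum_{i\in I}a_i$. Then $t\ne0$, $a^4\ne a$ and
$f=\Tr(tXY)\oplus g_Y(x,y)$, where
$$g_Y(x,y)=\begin{cases}
\Tr(axy),&\mbox{if }Y=0,\\
\Tr(x\pi_a(y))\oplus\delta_0(x),&\mbox{if }Y=t_i\mbox{ for some }i\in I,\\
\Tr(x\pi_a(y)),&\mbox{otherwise.}
\end{cases}$$
Each $g_Y$ is bent, and by Lemma \ref{lem:D0} the second one lies outside
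$\MM$. After the substitution $X'=tX$, Lemma \ref{lem:GMM} shows that $f$ is
bent and outside $\MM$.

In the algebraic normal form of $g_Y(x,y)$ with respect to $Y$, the product of
all $m-l$ coordinates of $Y$ has the coefficient
$$\bigoplus_Yg_Y(x,y)=\Tr(axy)\oplus\Tr(x\pi_a(y))\oplus(|I|\bmod2)\,\delta_0(x).$$
As in the proof of Theorem \ref{thm:max}, this has degree $l$. So
$\deg(f)=m$. It remains to apply Lemma \ref{lem:transfer}(2). \hfill$\Box$

\subsection{Output dimension close to the maximum}

Theorem \ref{thm:out1} uses two blocks of variables, each of which carries a
bent function with $k+1$ outputs. By Fact \ref{fact:N}, this restricts $k$ to
less than $\frac m2$. To go further, we attach a block of logarithmic size to a
large field. The coupling is modelled on the extra term in Knuth's
multiplication.

Let $1\le c\le l$. Choose $\alpha_1,\ldots,\alpha_c$ and
$\beta_1,\ldots,\beta_c$ from a pair of dual bases of $\F_{2^l}$, so that
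$\alpha(\xi)=\sum_i\xi_i\alpha_i$ and $\beta(\eta)=\sum_i\eta_i\beta_i$ satisfy
$\Tr(\alpha(\xi)\beta(\eta))=\xi\cdot\eta$ for $\xi,\eta\in\F_2^c$. For
$t,X,Y\in\F_{2^l}$, define
$$P_t(X,Y,\xi,\eta)=\Tr\big(t^2XY+tX\beta(\eta)+tY\alpha(\xi)\big).$$
Then $P_{t+t'}=P_t\oplus P_{t'}$, and
\begin{equation}\label{eq:P}
P_t=\Tr\big((tX+\alpha(\xi))(tY+\beta(\eta))\big)\oplus\xi\cdot\eta.
\end{equation}
The last term of (\ref{eq:P}) does not depend on $t$. This allows us to modify
the small block in all components at once.

\begin{Theorem}\label{thm:out2}
Let $k\ge6$ and $s=\lceil\log_2(k+1)\rceil$. If $m\ge k+s+5$ and
$s+5\le d\le m-1$, then there is a bent-negabent $(2m,k)$-function all of whose
components have degree $d$ and lie outside $\MM$.
\end{Theorem}

{\bf Proof}: Put $c=s+4$ and $l=m-c$. The hypotheses give $c\le k+1\le l$. Write
$\xi=(x,v)$ and $\eta=(y,w)$ with $x,y\in\F_2^s$ and $v,w\in\F_2^4$. Choose
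\begin{itemize}
\item linearly independent $1,t_1,\ldots,t_k\in\F_{2^l}$;
\item distinct nonzero $u_1,\ldots,u_k\in\F_2^s$;
\item a bent function $\psi(v,w)$ in eight variables outside $\MM$, for instance
from Theorem \ref{thm:max};
\item distinct monomials $\rho_1,\ldots,\rho_k$ of degree $d-s$ in the $m-s$
coordinates of $(Y,w)$.
\end{itemize}
The last choice is possible because $\binom{m-s}{d-s}\ge m-s>k$. Let $Q=P_1$,
which is quadratic and, by (\ref{eq:P}), bent. Let
$$f_i=P_{t_i}\oplus\delta_{u_i}(y)\big(\psi(v,w)\oplus v\cdot w\big)\oplus
\delta_0(y)\rho_i(Y,w).$$
Consider $f=\epsilon Q\oplus\bigoplus_{i\in I}f_i$ with $\epsilon\in\F_2$ and
$I\ne\emptyset$. Put $t=\epsilon+\sum_{i\in I}t_i\ne0$ and
$\rho=\bigoplus_{i\in I}\rho_i$. The term $\delta_0(y)\rho(Y,w)$ has degree $d$,
and all other terms have degree at most $s+4<d$. So $\deg(f)=d$.

Make the invertible linear substitution $X'=tX+\alpha(\xi)$,
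$Y'=tY+\beta(\eta)$, keeping $\xi$ and $\eta$. By (\ref{eq:P}),
$$f=\Tr(X'Y')\oplus x\cdot y\oplus g_{Y',y}(v,w),$$
where
$$g_{Y',y}(v,w)=\begin{cases}
v\cdot w\oplus\rho\big(t^{-1}(Y'+\beta(0,w)),\,w\big),&\mbox{if }y=0,\\
\psi(v,w),&\mbox{if }y=u_i\mbox{ for some }i\in I,\\
v\cdot w,&\mbox{otherwise.}
\end{cases}$$
The first and third of these are Maiorana-McFarland bent functions of $(v,w)$.
The second is bent and outside $\MM$. Apply Lemma \ref{lem:GMM} with $(X',x)$
and $(Y',y)$ as the first two groups of variables. It shows that $f$ is bent and
outside $\MM$. Lemma \ref{lem:transfer}(2) finishes the proof. \hfill$\Box$

\vspace{1mm}

Taking $k=m-\lceil\log_2m\rceil-5$ and $d=m-1$, and using Lemma
\ref{lem:transfer}(1) for the upper bound, we obtain the following.

\begin{Corollary}\label{cor:out}
For $m\ge15$, the largest $k$ for which there is a bent-negabent
$(2m,k)$-function strongly outside $\MM$ satisfies
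$$m-\lceil\log_2m\rceil-5\le k\le m-1.$$
The lower bound is attained by a function all of whose components have degree
$m-1$.
\end{Corollary}

\begin{Remark}
We have not been able to close the gap in Corollary \ref{cor:out}. For $k=m-1$,
Theorem \ref{thm:max} places about half of the components outside $\MM$. Whether
all of them can lie outside $\MM$ is left open.
\end{Remark}

\end{document}
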